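\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\gr{{\bf Gr}}
\def\gl{{\bf GL}}
\def\pgl{{\bf PGL}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\End{{\rm End}}
\def\Rep{{\rm Rep}}
\def\Pic{{\rm Pic}}
\def\phi{\varphi}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}

\begin{document}
\title{Configurations of conjugate subspaces and matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient of the space of $s$-tuples of $d$-planes in $n$-space by $\gl_n$ is known to be birational to a space of $e\times e$ matrices modulo conjugation, where $e=\gcd(n,d)$. We determine when this remains true if a Galois group permutes the $s$ subspaces. Apart from the elementary cases $sd(n-d)\le n^2$, it holds for all such twists over all infinite fields if and only if $s$ is prime to $n/e$. In particular, we decide when all twisted quotients of tuples of $2$-planes are rational.
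\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an infinite field, $E$ an \'etale $k$-algebra of degree $s$, and $\gr_{n,d}$ the Grassmannian of $d$-planes in $k^n$. Denote by $Y_E(n,d)$ the Weil restriction of $\gr_{n,d}$ from $E$ to $k$. Over a separable closure $k_s$ this is $\gr_{n,d}^s$, and the Galois group permutes the factors as it permutes the homomorphisms $E\to k_s$. Put
$$X_E(n,d):=Y_E(n,d)/\gl_n .$$
Quotients are taken in the sense of Rosenlicht, and all birational maps are defined over $k$.

For $E=\C^s$, Dolgachev asked whether $X_E(n,2)$ is rational, and Zaitsev \cite{Z} proved that it is. His normal forms treat the subspaces one after another. This is impossible if they are conjugate over $k$, which leads to the following question:

{\em For which $n$ and $s$ is $X_E(n,2)$ rational for every $E$?}

Throughout we assume
\begin{equation}\label{wild}
sd(n-d)>n^2 .
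\end{equation}
This forces $s\ge5$, and it excludes only the cases with a dense orbit and the case $s=4$, $n=2d$. We call $E$ {\em generic} if it is a field whose Galois closure has group $S_s$.

\begin{Th}\label{two}
Let $d=2$. If $s$ is prime to $n/\gcd(n,2)$, then $X_E(n,2)$ is rational for every $E$. Otherwise $X_E(n,2)$ is not stably rational for generic $E$.
\end{Th}

This is a special case of a comparison with matrices. Let $\gl_e$ act on tuples in the matrix space $M_e$ by simultaneous conjugation. Let $\delta$ be the greatest common divisor of the degrees of the field factors of $E$, and set
$$e:=\gcd(n,d),\qquad g:=\gcd(n/e,s),\qquad p:=1+\frac{sd(n-d)-n^2}{e^2}.$$

\begin{Th}\label{main}
\begin{enumerate}
\item If $g=1$, then $X_E(n,d)$ is birational to $M_e^p/\gl_e$ for every $E$.
\item If $\delta$ is prime to $n/e$, then $X_E(n,d)$ and $M_e^p/\gl_e$ become birational after multiplication by $\A^{(g-1)e^2}$. They are themselves birational if, in addition, $E$ has a proper direct factor of degree greater than $n^2/(d(n-d))$.
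\item If $g>1$ and $E$ is generic, then $X_E(n,d)$ is not stably birational to $M_e^p/\gl_e$.
\end{enumerate}
\end{Th}

If $E$ is not a field, it has a proper factor of degree at least $s/2$. So for $sd(n-d)>2n^2$, parts 1 and 2 give a birational equivalence for every $E$ with $\delta$ prime to $n/e$.

The quotient $M_e^p/\gl_e$ is rational for $e\le5$. This is due to Procesi \cite{P} for $e=2$, Formanek \cite{F3,F4} for $e=3,4$ and Belmans \cite{B} for $e=5$. We obtain the following, which contains Theorem~\ref{two}.

\begin{Cor}
Let $\gcd(n,d)\le5$. If $g=1$, then all $X_E(n,d)$ are rational. If $g>1$, then $X_E(n,d)$ is not stably rational for generic $E$.
\end{Cor}

Taking $k=\C(x_1,\dots,x_s)^{S_s}$ and $E=k(x_1)$ gives a statement over $\C$.

\begin{Cor}
Let $S_s$ permute the factors of $\gr_{n,d}^s$ and of $\C^s$ and act trivially on $M_e^p$. There is an $S_s$-equivariant birational map
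$$(\gr_{n,d}^s/\gl_n)\times\C^s\dashrightarrow(M_e^p/\gl_e)\times\C^s$$
over $\C^s$ if and only if $g=1$. In particular, $(\gr_{n,d}\times\C)^s/(\gl_n\times S_s)$ is rational if $g=1$ and $e\le5$.
\end{Cor}

For $E=\C^s$ the equivalence with $M_e^p/\gl_e$ was proved in \cite{Z} for $d/e\le2$, and by Schofield \cite{S2} in general. For twisted forms, exact rationality results have mostly concerned points, that is, $d=1$. In that case part 1 follows from a theorem of Florence \cite{Fl}. Florence and Reichstein \cite{FR} treated $n=2$ and found irrational forms for even $s$; see also Hassett, Tschinkel and Zhang \cite{HTZ}. For arbitrary $d$, Iyer \cite{I} proved stable rationality when $\gcd(n,\delta d)=1$, using $n^2+sd^2-1$ extra variables, and obtained further results when $E$ has enough split factors. Part 1 needs neither extra variables nor split factors, and part 3 shows that its hypothesis is optimal.

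Two questions remain open here. We prove nothing new about the rationality of $M_e^p/\gl_e$ itself. Also, the affine factor in part 2 is probably always superfluous, but we remove it only under the stated condition.

The method is to map a fixed test configuration into the variable one. This idea comes from King and Schofield \cite{KS,S2}. To respect the Galois action we use only test configurations with subspaces of equal dimensions, and we choose them so that the construction becomes a Euclidean algorithm. In \S\ref{general} and \S\ref{framings} we prepare this algorithm. The three parts of Theorem~\ref{main} are proved in \S\ref{coprime}, \S\ref{product} and \S\ref{converse}.

\section{Notation.}

A {\em representation} $R=(V,W,\phi)$ of {\em type} $\rho=(a,b)$ consists of a $k$-space $V$ of dimension $a$, a free $E$-module $W$ of rank $b$, and an $E$-linear map $\phi\colon W\to V\otimes E$. These maps form an affine space $\Rep(\rho)$. The group $G_\rho:=\gl(V)\times\gl_E(W)$ acts on it. For $0<b<a$ the injective maps form a $\gl_E(W)$-torsor over $Y_E(a,b)$, and we pass freely between the two descriptions.

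For $S=(V_S,W_S,\phi_S)$, the spaces $\Hom(S,R)$ and $\Ext(S,R)$ are the kernel and cokernel of
$$\Hom_k(V_S,V)\oplus\Hom_E(W_S,W)\to\Hom_E(W_S,V\otimes E),\quad (u,v)\mapsto u\phi_S-\phi v .$$
Over $\bar k$ a representation is a tuple of maps $W_i\to V$, and subrepresentations may have types $(a;b_1,\dots,b_s)$ with unequal $b_i$. For $S$ and $R$ of types $\sigma=(a';b_i')$ and $\rho=(a;b_i)$,
$$\dim\Hom(S,R)-\dim\Ext(S,R)=\langle\sigma,\rho\rangle:=a'a+\sum b_i'b_i-a\sum b_i' .$$
For $\rho=(a,b)$ put
$$q(\rho):=-\langle\rho,\rho\rangle=sb(a-b)-a^2,\qquad g(\rho):=\gcd(a,sb).$$
If $q(\rho)>0$, then $0<b<a$. Since $s\ge5$, the number $s(s-4)$ is not a square, so $q(\rho)\ne0$ for $\rho\ne0$.

\section{General configurations.}\label{general}

In this section we work over $\bar k$. The first lemma is due to Schofield \cite{S1}. We recall the dimension counts, which are valid in every characteristic.

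\begin{Lemma}\label{count}
\begin{enumerate}
\item A general representation of type $\rho$ has a subrepresentation of type $\gamma$ only if $\langle\gamma,\rho-\gamma\rangle\ge0$.
\item Let $(S,R)$ be a general pair of types $\sigma=(a',b')$ and $\rho=(a,b)$, and let $f\in\Hom(S,R)$ be general. The types $\kappa,\gamma,\chi$ of its kernel, image and cokernel have equal entries $b_i$, and
$$\langle\kappa,\chi\rangle=-\dim\Ext(S,R),\qquad\langle\kappa,\gamma\rangle\ge0,\qquad\langle\gamma,\chi\rangle\ge0 .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Representations with a subrepresentation of type $\gamma$ form a vector bundle over a product of Grassmannians. Its dimension is $\dim\Rep(\rho)+\langle\gamma,\rho-\gamma\rangle$, which gives the first part.

Over the open set where $\dim\Hom(S,R)$ is minimal, the triples $(S,R,f)$ form a vector bundle. Hence the general rank $\gamma$ is well defined, and so it is invariant under $S_s$. Fix linear maps $f$ of rank $\gamma$; they depend on $\sum_v(\sigma_v\rho_v-\kappa_v\chi_v)$ parameters, where $v=0,\dots,s$ and the index $0$ refers to $V$. The $i$-th commutation relation imposes $\sigma_i\rho_0-\kappa_i\chi_0$ independent linear conditions on $(S,R)$. Thus the triples of rank $\gamma$ form an irreducible variety of dimension
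$$\dim\Rep(\sigma)+\dim\Rep(\rho)+\langle\sigma,\rho\rangle-\langle\kappa,\chi\rangle .$$
This gives the equality. The inequalities follow from the first part.
\end{proof}

\begin{Lemma}\label{stable}
Let $q(\rho)>0$, where $\rho=(a,b)$, and let $R$ be general of type $\rho$. Every subrepresentation of type $(u;v_1,\dots,v_s)$ with $0<u<a$ satisfies $v/u<b/a$, where $v:=\frac1s\sum v_i$. Moreover, $\End(R)=\bar k$.
\end{Lemma}

\begin{proof}
Lemma~\ref{count} and concavity give $u(a-u)+sv(b-v)\ge sv(a-u)$. If $v/u\ge b/a$, then
$$1\le\frac u{sv}+\frac{b-v}{a-u}\le\frac a{sb}+\frac ba ,$$
which means $q(\rho)\le0$. This proves the first statement.

The maps $W_i\to V$ are injective, so an endomorphism is determined by its effect on $V$. If it were neither zero nor invertible, its kernel and image would both satisfy $v/u<b/a$. This is impossible, since their types add up to $\rho$.
\end{proof}

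\begin{Lemma}\label{open}
If $q(\rho)<0$, then $\Rep(\rho)$ contains an open orbit. Its points $R$ satisfy $\Ext(R,R)=0$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{count} with $\sigma=\rho$. Then $\kappa=\chi$, and $\gamma=(u,v)\ne0$ because $\langle\rho,\rho\rangle>0$. Suppose that $\kappa=(x,y)\ne0$. Then $q(\kappa)>0$, so $0<y<x$. The two inequalities read
$$syv\ge(sy-x)u,\qquad xu\ge s(x-y)v .$$
They imply $u>0$ and $(sy-x)(x-y)\le xy$. The latter means $q(\kappa)\le0$, a contradiction. Hence two general representations are isomorphic. Finally, the codimension of the orbit of $R$ equals $\dim\Ext(R,R)$.
\end{proof}

\begin{Lemma}\label{rank}
Let $q(\rho)>0$, $b'\le b$ and $\langle\sigma,\rho\rangle>0$. In the situation of Lemma~\ref{count}(2) we have $\Ext(S,R)=0$. The map $f$ is injective on $W_S$ and has maximal rank on $V_S$.
\end{Lemma}

\begin{proof}
Write $\kappa=(x,y)$, $\gamma=(u,v)$ and $\chi=(x',y')$. Since $f\ne0$ and $v\le u$, we have $u>0$. Suppose that $y>0$. Then $y'=y+b-b'>0$. The inequality $\langle\kappa,\chi\rangle\le0$ gives $x'>0$, and together with $\langle\kappa,\gamma\rangle\ge0$ it gives
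$$\frac{y'}{x'}\le1-\frac x{sy}\le\frac vu .$$
Since $\gamma+\chi=\rho$, it follows that $0<u<a$ and $v/u\ge b/a$. This contradicts Lemma~\ref{stable}. So $y=0$, and $xx'=\langle\kappa,\chi\rangle=-\dim\Ext(S,R)$. Both sides must vanish.
\end{proof}

\section{Framings.}\label{framings}

Let a smooth connected affine group $H$ act on a variety $T$. Assume that a central subgroup $\Gm$ acts trivially and that $H/\Gm$ acts generically freely. By a {\em bundle} we mean an $H$-equivariant vector bundle on a dense invariant open subset of $T$, which we shrink when necessary. It has {\em weight} $w$ if $\lambda\in\Gm$ acts on it by $\lambda^w$. We use the following form of the no-name lemma; compare \cite{KS,S2}.

\begin{Lemma}\label{noname}
A bundle of weight $0$ is spanned by invariant sections. If $\F_0$ and $\F$ have the same weight and ${\rm rk}\,\F_0\le{\rm rk}\,\F$, then $\F_0$ is a direct summand of $\F$.
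\end{Lemma}

\begin{proof}
We may assume that $T$ is an $H/\Gm$-torsor over its quotient. A bundle of weight $0$ descends to the quotient, and there it is generically trivial. This gives the first statement. Since $k$ is infinite, it follows that any nonempty open condition on one general fibre is satisfied by some invariant section. Choose in this way invariant maps $\F_0\to\F\to\F_0$ with invertible composition.
\end{proof}

Now let $q(\rho)>0$ and let $e$ be any positive integer. By Lemma~\ref{stable}, the above applies to the action of $G:=G_{e\rho}$ on $\Rep(e\rho)$, since stabilizers are unit groups of endomorphism algebras. Let $\F$ be a bundle of weight $1$ and rank $em$, where $m\ge1$. The group $G\times\gl_e$ acts on the total space of $\Hom(k^e,\F)$. The diagonal $\Gm$ acts trivially, and the quotient group acts generically freely.

\begin{Def}
The bundle $\F$ is {\em linear} if $\Hom(k^e,\F)/G$ is $\gl_e$-equivariantly birational to $M_e^r$ for some $r$.
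\end{Def}

Counting dimensions gives $r=q(\rho)+m$. If $m=1$, a general map $k^e\to\F$ is an isomorphism. Hence:
\begin{equation}\label{goal}
\text{if a bundle of rank $e$ is linear, then $X_E(e\rho)$ is birational to $M_e^{q(\rho)+1}/\gl_e$.}
\end{equation}

\begin{Lemma}\label{compare}
\begin{enumerate}
\item If some bundle $\F_0$ of rank $em_0\le em$ is linear, then $\F$ is linear.
\item The spaces $\Hom(k^e,\F)$ and $\Hom(\F,k^e)$ are $G\times\gl_e$-equivariantly birational.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\F=\F_0\oplus\F'$. Over $\Hom(k^e,\F_0)$, the bundles $\Hom(k^e,\F')$ and $M_e^{m-m_0}$ have the same rank and have weight $0$ for the diagonal $\Gm$. They are isomorphic by Lemma~\ref{noname}. This proves the first part.

For the second part take invariant endomorphisms $\theta_1,\dots,\theta_m$ of $\F$. For $x\colon k^e\to\F$ and $y\colon\F\to k^e$ consider the equivariant equations
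$$y\theta_1x=1,\qquad y\theta_jx=0\quad(j=2,\dots,m).$$
They determine $y$ if $(\theta_jx)_j\colon(k^e)^m\to\F$ is invertible. They determine $x$ if $(y\theta_j)_j\colon\F\to(k^e)^m$ is invertible. So it suffices to find one solution for which both maps are invertible.

Identify a fibre with $(k^e)^m$. Let $x$ be the first inclusion, $y$ the first projection, and $\theta_j$ the map exchanging the first and $j$-th summands. This is such a solution. Existence of such a solution is an open condition on $(\theta_j)$, so by Lemma~\ref{noname} it can be met by invariant endomorphisms.
\end{proof}

Passing to annihilators identifies $Y_E(ea,eb)$ with $Y_E(ea,e(a-b))$ and reverses weights. It preserves $q(\rho)$ and $g(\rho)$. By Lemma~\ref{compare}(2) and transposition of matrices, $\F$ is linear for $(a,b)$ if and only if its dual is linear for $(a,a-b)$. We refer to this as {\em duality}.

\section{The case $s$ is prime to $n/e$.}\label{coprime}

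The induction requires a statement without any assumption of coprimality.

\begin{Prop}\label{key}
Let $q(\rho)>0$ and $e\ge1$. Every bundle of weight $1$ on $\Rep(e\rho)$ of rank $em$ with $m\ge g(\rho)$ is linear.
\end{Prop}

We write $\rho=(a,b)$ and argue by induction on $a$. Choose $0\le b'<a$ with $sbb'\equiv g(\rho)\pmod a$. If $b'>b$, use duality to replace $(b,b')$ by $(a-b,a-b')$. So we may assume that $b'\le b$. Put
$$a':=\frac{g(\rho)+sb'(a-b)}a,\qquad\sigma:=(a',b').$$
Then $a'$ is a positive integer and $\langle\sigma,\rho\rangle=g(\rho)$.

Since $k$ is infinite, there are $S$, $R_0$ and $f_0\colon S\to R_0$ over $k$, of types $\sigma$ and $\rho$, which satisfy the conclusions of Lemmas~\ref{stable} and~\ref{rank}. Fix $S$. The spaces $\F_R:=\Hom(S,R)$ form a bundle $\F$ of weight $1$ and rank $eg(\rho)$ on the open subset of $\Rep(e\rho)$ where $\Ext(S,R)=0$. This subset contains $R_0\otimes k^e$. By Lemma~\ref{compare} it suffices to prove that $\F$ is linear.

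The points of $\Hom(k^e,\F)$ are pairs $(R,f)$ with $f\colon S\otimes k^e\to R$. This variety is irreducible and contains $(R_0\otimes k^e,f_0\otimes1)$. Hence a general $f$ is injective on $W_S\otimes k^e$ and has maximal rank on $V_S\otimes k^e$.

\subsection{The case $a'\ge a$.}
Write $V_S=V_0\oplus\ker f_0$ and identify $V_0$ with the space $V$ of $R_0$. Choose a decomposition into free $E$-modules
$$V_0\otimes E=W_1\oplus W_2\oplus W_3,$$
where $W_1=f_0(W_S)$ and $W_1\oplus W_2$ is the submodule given by $R_0$.

Consider a pair $(R,f)$ near $(R_0\otimes k^e,f_0\otimes1)$, and regard $R$ as a submodule $W\subset V\otimes E$. There is a unique identification of $V$ with $V_0\otimes k^e$ for which $f$ is the identity on $V_0\otimes k^e$. Then $f$ is given by an element
$$x\in\Hom_k(\ker f_0,V_0)\otimes M_e .$$
The submodule $W$ is the direct sum of $f(W_S\otimes k^e)$ and the graph of a unique
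$$y\in\Hom_E(W_2,W_3)\otimes_kM_e .$$
Conversely, every $(x,y)$ near $(0,0)$ defines a pair. So $(x,y)$ are birational coordinates on $\Hom(k^e,\F)/G$. The group $\gl_e$ acts on them by conjugation, and therefore $\F$ is linear.

\subsection{The case $a'<a$.}
A general $f$ is now injective, with cokernel $C$ of type $e\chi$, where $\chi:=\rho-\sigma\ne0$. For general $R$ we have $\End(R)=k$, and hence
\begin{equation}\label{vanish}
\Hom(C,R)=0,\qquad\Hom(C,S)=0 .
\end{equation}
Use $G$ to make $f$ the standard inclusion. The structure map of $R$ becomes
$$\begin{pmatrix}\phi_S\otimes1&\xi\\0&\phi_C\end{pmatrix}.$$
The pairs $(\phi_C,\xi)$ form an affine space, and our conditions on $R$ define a nonempty open subset of it. The stabilizer of $f$ is the semidirect product of $G_{e\chi}$ and a vector group which changes $\xi$ by coboundaries. We obtain a $\gl_e$-equivariant birational equivalence
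\begin{equation}\label{step}
\Hom(k^e,\F)/G\ \sim\ \Hom(\F',k^e)/G_{e\chi},\qquad\F'_C:=\Ext(C,S)^* .
\end{equation}
By (\ref{vanish}), $\F'$ is a bundle of weight $1$ on $\Rep(e\chi)$ of rank $-e\langle\chi,\sigma\rangle$. This rank is positive, because $R$ is indecomposable. It is also divisible by $eg(\chi)$.

Suppose first that $q(\chi)>0$. Then $\F'$ is linear by induction. By (\ref{step}) and Lemma~\ref{compare}(2), so is $\F$.

Suppose now that $q(\chi)<0$. Take a general $k$-point of the above affine space for $e=1$. It gives a representation $C_0$ in the open orbit of Lemma~\ref{open} and a class $\xi_0\in N:=\Ext(C_0,S)$. Put $\Lambda:=\End(C_0)$. By (\ref{vanish}), the map $\Lambda\to N$, $\lambda\mapsto\xi_0\lambda$, is injective. Choose a $k$-linear complement, so that $N=\xi_0\Lambda\oplus N'$.

The representation $C_0\otimes k^e$ has no self-extensions, so its orbit is open too. Hence the right side of (\ref{step}) is
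$$(N\otimes M_e)/(\Lambda\otimes M_e)^\times .$$
For $\xi$ near $\xi_0\otimes1$, the linear map
$$\Lambda\otimes M_e\to(N/N')\otimes M_e,\qquad\lambda\mapsto\xi\lambda,$$
is bijective. So there is exactly one $\lambda$ with $\xi\lambda\in\xi_0\otimes1+N'\otimes M_e$. It depends rationally on $\xi$ and is invertible for general $\xi$. Thus the quotient is birational to $N'\otimes M_e$, on which $\gl_e$ acts by conjugation. Again $\F$ is linear, and Proposition~\ref{key} is proved.

\medskip
Now let $(n,d)=e\rho$ with $e=\gcd(n,d)$. Then $g(\rho)=g$ and $q(\rho)+1=p$. If $g=1$, the bundle $\F$ above has rank $e$. Part 1 of Theorem~\ref{main} follows from (\ref{goal}).

\section{The case $\delta$ is prime to $n/e$.}\label{product}

Write $(n,d)=e(a,b)$ with $a$ and $b$ coprime, and assume that $\delta$ is prime to $a$. The space $V$ is a bundle of weight $1$ and rank $ea$. A field factor of $E$ of degree $t$ gives a summand of $W$ of weight $1$ and rank $etb$. By Lemma~\ref{noname} we can subtract ranks, so there is a bundle $\F_0$ of weight $1$ and rank $e$.

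The bundle $\F_0^{\oplus g}$ is linear by Proposition~\ref{key}. Hence the Grassmannian bundle of $e$-planes in it has quotient $M_e^{p+g-1}/\gl_e$. The big cell of this Grassmannian bundle is $\Hom(\F_0,\F_0^{\oplus(g-1)})$, which has weight $0$. So the same quotient is birational to $X_E(n,d)\times\A^{(g-1)e^2}$. Since $p\ge2$, Lemma~\ref{noname} also shows that $M_e^{p+g-1}/\gl_e$ is birational to $(M_e^p/\gl_e)\times\A^{(g-1)e^2}$. This is the first statement of part 2.

For the second statement we may assume that $g>1$. After enlarging the given factor we have $E=E_1\times E_2$, where $E_2$ is a field of degree $t$ and the degree $s_1$ of $E_1$ satisfies $s_1b(a-b)>a^2$. Put $Y_i:=Y_{E_i}(n,d)$. The preceding sections apply to $Y_1$.

Let $c$ be the greatest common divisor of $a$ and the degrees of the field factors of $E_1$. As above, $Y_1$ carries bundles of weight $1$ of every rank divisible by $ec$. Note that $c$ is prime to $tb$.

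\begin{Lemma}\label{choice}
After replacing $b$ by $a-b$ if necessary, there is an integer $x$ with $1\le x\le b$ such that $m:=1+xt(a-b)$ is divisible by $c$ and $m\ge\gcd(a,s_1)$.
\end{Lemma}

\begin{proof}
The divisibility means $xtb\equiv1\pmod c$. If $c=a$, take a solution with $0<x<a$. If $x>b$, replace $(b,x)$ by $(a-b,a-x)$. Then $m$ is a positive multiple of $a$.

If $c<a$, then $c\le a/2$, and we may assume that $b\ge a/2$. Take a solution with $b-c<x\le b$. Then
$$x(a-b)\ge x+a-b-1\ge a-c\ge a/2 ,$$
so $m>ta/2$. This suffices unless $t=1$ and $a$ divides $s_1$. In that case $g=1$, which we have excluded.
\end{proof}

Let $\W\subset V\otimes E_2$ be the tautological bundle on $Y_2$. Since $c$ divides $m$ and $m\le xta$, there are invariant subbundles $\K\subset V\otimes E_2^x$ of rank $em$ on $Y_1$. By Lemma~\ref{noname} we can choose $\K$ so that two open conditions hold at a general point of $Y_1\times Y_2$:
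\begin{enumerate}
\item $\K$ is transversal to $\W^{\oplus x}$, so that $\F:=\K\cap\W^{\oplus x}$ has rank $e$;
\item for an isomorphism $f\colon k^e\to\F$, the associated $E_2$-linear map $\tilde f\colon E_2^{ex}\to\W$ is injective.
\end{enumerate}
The second condition can be met because $x\le b$.

The space $\Hom(k^e,\F)$ is then birational to the variety of triples $(y_1,f,W)$ of the following kind. Here $y_1\in Y_1$, the map $f\colon k^e\to\K_{y_1}$ is such that $\tilde f\colon E_2^{ex}\to V\otimes E_2$ is injective, and $W\in Y_2$ contains the image of $\tilde f$. Indeed, both varieties are irreducible and they share a nonempty open subset.

These triples form, over $\Hom(k^e,\K)$, the Weil restriction of the Grassmannian bundle of $e(b-x)$-planes in ${\rm coker}\,\tilde f$. Apply Lemma~\ref{noname} over the field $E_2$ to the group $\gl_n\times\gl_e$. It shows that ${\rm coker}\,\tilde f$ is isomorphic to $k^e\otimes E_2^{a-x}$. Passing to the big cell, we find that $\Hom(k^e,\F)$ is equivariantly birational to
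$$\Hom(k^e,\K)\times M_e^{t(b-x)(a-b)} .$$
The bundle $\K$ is linear by Lemma~\ref{choice} and Proposition~\ref{key} for $E_1$. Hence $\F$ is linear, and (\ref{goal}) completes the proof of part 2.

\section{The case $s$ is not prime to $n/e$.}\label{converse}

We use the Galois action on Picard groups, as in \cite{HTZ} for $n=2$. A lattice $L$ is {\em quasi-permutation} if there is an exact sequence $0\to L\to P\to P'\to0$ with permutation lattices $P$ and $P'$. The following is the type $A$ case of a theorem of Lemire, Popov and Reichstein \cite[Theorems 1.27 and 1.28]{LPR}.

\begin{Th}\label{lpr}
Let $s\ge5$, and let $L$ be an $S_s$-lattice between the root lattice and the weight lattice of type $A_{s-1}$. If $L$ is quasi-permutation, then it is the root lattice.
\end{Th}

Let $B_n\subset M_n^3$ be the open set of triples generating $M_n$. Its complement has codimension at least $2$, and it is a $\pgl_n$-torsor over its quotient. Put
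$$U:=(Y_E(n,d)\times B_n)/\pgl_n,\qquad U':=B_e/\pgl_e .$$
These are smooth varieties. By Lemma~\ref{noname} they are stably birational to $X_E(n,d)$ and $M_e^p/\gl_e$ respectively. Over $k_s$ their only invertible functions are the constants, and $\Pic(U'_{k_s})=0$.

The group $\Pic(U_{k_s})$ consists of the line bundles $\mathcal O(l_1,\dots,l_s)$ on $\gr_{n,d}^s$ that admit a $\pgl_n$-linearization. The condition for this is $n\mid d\sum l_i$. Thus
$$\Pic(U_{k_s})=Q:=\Bigl\{l\in\Z^s:\sum l_i\equiv0\pmod{n/e}\Bigr\},$$
and the Galois group permutes the coordinates.

Suppose that $E$ is generic and that $U\times\A^i$ and $U'\times\A^j$ have a common dense open subset $O$. Let $P$ and $P'$ be the permutation lattices of geometric divisors outside $O$ in these two varieties. Looking at $U'$, we find $\Pic(O_{k_s})=0$ and $k_s[O]^\times/k_s^\times\cong P'$. Looking at $U$, we then get an exact sequence
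$$0\to P'\to P\to Q\to0 .$$
Take invariants under the kernel of the map from the Galois group onto $S_s$. Exactness is preserved, because $H^1$ of a permutation lattice vanishes. So we may assume that this is a sequence of $S_s$-lattices. Dualizing shows that
$$Q^*=\Z^s+\Z\cdot\frac en(1,\dots,1)$$
is quasi-permutation.

Let $L\subset Q^*$ consist of the vectors with coordinate sum $0$, so that $Q^*/L\cong\Z$. Then $P^*/L$ is an extension of $P'^*$ by $\Z$. Every extension of permutation lattices splits, so $L$ is quasi-permutation as well. But $L$ lies in the weight lattice of type $A_{s-1}$ and contains the root lattice with index $\gcd(n/e,s)=g$. Theorem~\ref{lpr} gives $g=1$. This proves part 3 of Theorem~\ref{main}.

\end{document}
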